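\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\bits}{\mathrm{bits}}
\newcommand{\ds}{d_{\mathrm{samp}}}

\title{Optimal Rates for Any-Dimensional Sketching and Generalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

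\begin{document}
\maketitle

\begin{abstract}
A large weighted graph or tensor can be compared with a small one through the distributions of their random subarrays. How close can an array on $n$ vertices come to an arbitrarily large array in the resulting sampling metric? Is there a better sketch than a uniform sample of the vertices? For arrays of degree $D$, Levin and Chandrasekaran bounded the error of uniform sampling by $\exp[-c(\log n)^{1/(D+1)}]$. We show that for every $D\geq2$ the worst-case error has exact order $(\log n)^{1/(2D)}2^{-(A\log_2n)^{1/D}}$, with $A$ explicit, and that no other sketch improves on it by more than a constant factor. This also determines the optimal generalization rate across sizes for Lipschitz functions. More precisely, the optimal Wasserstein error for subarrays on $k>D$ vertices is of order $n^{-1/\Delta_k}$, uniformly in $k$ and $n$, where $\Delta_k$ counts the entries that involve one given vertex. A single limit object is hardest for all $k$ and $n$, so we obtain the optimal rate for every choice of weights in the metric. For simple graphs, the worst-case error of uniform sampling is of order $n^{-1/2}$.
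\end{abstract}

\section{Introduction}

Models for graphs and tensors are often trained on small inputs and then applied to large ones. When an input is too large to process, it is often replaced by a small sketch. Both practices are justified only to the extent that every large input is close to some small one, in a metric that the model respects.

Levin and Chandrasekaran~\cite{LC} developed a general framework for these problems, in which two inputs are close if their random samples have similar distributions. Their main theorem on sampling with replacement gives a uniform rate at which a sample approaches the input it was drawn from. In this paper we find the optimal rate, up to constant factors, and prove that it is optimal among all sketches.

\subsection{Our Contributions}

\subsubsection*{The Approximation Problem (Section~\ref{sec:setting})}

Consider arrays indexed by sets $\mc I_n$ of degree $D$. Examples are $\mc I_n=[n]^2$ for weighted directed graphs and $\mc I_n=[n]^D$ for tensors. Let $\sR_k(x)$ be the subarray of $x$ on $k$ vertices drawn with replacement, and set
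\[
 w_k(x,y)=W_1(\sR_k(x),\sR_k(y)),\qquad \ds(x,y)=\sum_{k\geq1}2^{-k}w_k(x,y),
\]
where $W_1$ is the Wasserstein distance for the entrywise $\ell_\infty$ norm. For arrays with entries in $[-r,r]$, it is shown in~\cite[Thm.~3.1]{LC} that
\begin{equation}\label{eq:old}
\begin{aligned}
 \EE w_k(x,\sR_n(x))&\leq \frac{k(k-1)}{n}r+228r\Big(\frac{k^2}{n}\Big)^{1/|\mc I_k|}\quad\text{if }|\mc I_k|>2,\\
 \EE\ds(x,\sR_n(x))&\leq Cr\exp_2\big[-(M^{-1}\log_2n)^{\frac1{D+1}}\big],
\end{aligned}
\end{equation}
where $C$ and $M$ depend on the index sets. We answer the following two questions.

\medskip\noindent\emph{Rate of sampling}: What are the true worst-case orders of the two quantities in~\eqref{eq:old}?

\medskip\noindent\emph{Optimality of sampling}: Can an array on $n$ vertices, chosen with full knowledge of $x$, do substantially better than $\sR_n(x)$ in the worst case?

\subsubsection*{Upper Bounds for Sampling with Replacement (Section~\ref{sec:upper})}

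The rate is governed by the number $\Delta_k=|\mc I_k|-|\mc I_{k-1}|$ of entries that involve one given vertex. For directed graphs this number is $2k-1$, whereas $|\mc I_k|=k^2$.

\begin{theorem}[informal, see Theorem~\ref{thm:upper}]
If $D\geq2$ and $\Delta_k\geq3$, then $\EE w_k(x,\sR_n(x))\leq33r\,n^{-1/\Delta_k}$ for all $x$ and $n$.
\end{theorem}

The proof replaces the vertex distribution by an empirical one in one coordinate at a time. For simple graphs, the same argument gives the rate $n^{-1/2}$ in $\ds$ (Corollary~\ref{cor:simple}).

\subsubsection*{Lower Bounds and Optimal Rates (Section~\ref{sec:lower})}

Most of the work goes into a matching lower bound that holds for every array on $n$ vertices.

\begin{theorem}[informal, see Theorems~\ref{thm:lower} and~\ref{thm:optimal}]
Let $D\geq2$. There is a limit object $x^\star$ such that $w_k(x^\star,y)\geq cD^{-2}r\,n^{-1/\Delta_k}$ for all $k>D$, all $n$, and all arrays $y$ on at most $n$ vertices, where $c>0$ is absolute. Consequently,
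\[
 \sup_x\ \inf_{y\text{ of size}\,\leq n}\ds(x,y)\ \asymp\ \sup_x\EE\ds(x,\sR_n(x))\ \asymp\ r(\log n)^{\frac1{2D}}\exp_2\big[-(A\log_2n)^{\frac1D}\big],
\]
where $A=\frac1a\big(\frac D{D-1}\big)^{D-1}$ and $a=\lim_k|\mc I_k|/k^D$.
\end{theorem}

This is also the optimal sketching and generalization rate for Lipschitz functions (Corollary~\ref{cor:functions}). The following table compares the rates for $\sup_x\EE\ds(x,\sR_n(x))$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\toprule
Inputs & Upper bound in~\cite{LC} & Exact order\\
\midrule
Weighted directed graphs & $\exp_2[-(\log_2n)^{1/3}]$ & $(\log n)^{1/4}\exp_2[-\sqrt{2\log_2n}]$\\
Weighted undirected graphs (with loops) & $\exp_2[-(\log_2n)^{1/3}]$ & $(\log n)^{1/4}\exp_2[-2\sqrt{\log_2n}]$\\
Tensors of order three & $\exp_2[-(\log_2n)^{1/4}]$ & $(\log n)^{1/6}\exp_2[-(\frac94\log_2n)^{1/3}]$\\
Simple graphs & $\exp_2[-(\log_2n)^{1/3}]$ & $n^{-1/2}$\\
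\bottomrule
\end{tabular}
\end{center}

\subsection{Related Work}

The closest work is~\cite{LC}. We take from it the setting, the reduction of sketching and generalization to approximation in $\ds$, and the concentration argument in Corollary~\ref{cor:functions}. To our knowledge, the bounds~\eqref{eq:old} were the best available for $D\geq2$, and no lower bounds accompanied them. Other approaches to generalization across sizes include the transferability framework of~\cite{LMDV} and the minimax rates of Tahmasebi and Weber~\cite{TW}, which concern sets and graphs under source conditions on the target.

Sampling distances originate in the theory of graph limits~\cite{Lovasz}. Quantitative results there mostly concern the cut distance, in which a sample converges at the rate $1/\sqrt{\log n}$~\cite{BCLSV}; see~\cite{ADW} for weighted graphs and~\cite{KV} for minimax estimation. Corollary~\ref{cor:simple} shows that the rate in $\ds$ for simple graphs is much faster. Wasserstein distances between laws of sampled distance matrices are studied in~\cite{XW}, and rates of the shape $e^{-c\sqrt{\log n}}$ arise for empirical measures of point processes in~\cite{HJW}.

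Several of our tools are classical. Multiscale upper bounds and volume lower bounds for empirical measures go back to Dudley~\cite{Dudley}; see also~\cite{FG,WB}. The averaging over blocks in Proposition~\ref{prop:tv} is a variant of Hoeffding's treatment of $U$-statistics~\cite{Hoeffding}. In the lower bound, reading latent labels from degrees is a familiar device for network models~\cite{BC}, and our comparison of twin vertices is in the spirit of consistency tests in complexity theory~\cite{GS}.

\subsection{Notation}

We write $[n]=\{1,\ldots,n\}$ and $\exp_2(t)=2^t$, and we identify a tuple in $[n]^k$ with a map $[k]\to[n]$. Functions of one variable act entrywise on tuples and arrays. The pushforward of $\mu$ by $\Phi$ is $\Phi\mu$, and $\TV(P,P')=\sup_E|P(E)-P'(E)|$. The distance $W_1$ between two random vectors is the minimum of $\EE\|X-Y\|_\infty$ over couplings of their laws. The symbol $\asymp$ denotes equality up to positive factors that depend only on the index sets. From now on, $c$ and $C$ denote positive absolute constants that may change from line to line.

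\section{The Approximation Problem}\label{sec:setting}

As in~\cite[Def.~2.11]{LC}, we fix index sets
\[
 \mc I_n=\bigsqcup_{m=1}^M[n]^{d_m}/H_m,\qquad D=d_1=\max_md_m,
\]
where $H_m$ is a group of permutations of the $d_m$ coordinates. A map $f\colon[k]\to[n]$ acts on an index $\alpha=H_m(i_1,\ldots,i_{d_m})$ by $\theta(f)\alpha=H_m(f(i_1),\ldots,f(i_{d_m}))$. The map $\theta(f)$ is injective whenever $f$ is. We write $\supp(\alpha)=\{i_1,\ldots,i_{d_m}\}$.

For fixed $k$ and $h\in[k]$, let $\mc J_h=\{\alpha\in\mc I_k:h\in\supp(\alpha)\}$. Then
\[
 \Delta_k=|\mc J_h|=|\mc I_k|-|\mc I_{k-1}|.
\]
When $D\geq2$, we write $\langle i,i'\rangle=H_1(i,i',\ldots,i')$. The indices $\langle h,i\rangle$ for $i\in[k]$ have distinct supports, so $\Delta_k\geq k$ in this case.

It is convenient to allow a continuum of vertices.

\begin{definition}[Kernels]
A \emph{kernel} $x$ consists of a standard Borel probability space $(\mc U,\mu)$ and $H_m$-invariant Borel functions $x_m\colon\mc U^{d_m}\to[-r,r]$ for $m\in[M]$. For $u\in\mc U^k$, the array $x[u]\in[-r,r]^{\mc I_k}$ has entry $x_m(u_{i_1},\ldots,u_{i_{d_m}})$ at the index $H_m(i_1,\ldots,i_{d_m})$. We set $\sR_k(x)=x[U]$, where $U\sim\mu^{\otimes k}$.
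\end{definition}

A finite array is a kernel on $[N]$ with the uniform measure, and then $\sR_k$ is the sampling map of~\cite{LC}. For kernels $x,y$ and positive summable weights $\gamma=(\gamma_k)$, define
\[
 w_k(x,y)=W_1(\sR_k(x),\sR_k(y)),\qquad d_\gamma(x,y)=\sum_{k\geq1}\gamma_kw_k(x,y).
\]
The weights $\gamma_k=2^{-k}$ give $\ds$. Deleting a vertex is $1$-Lipschitz, so $w_k\leq w_{k+1}$.

In $w_k(x,\sR_n(x))$, the realization $\sR_n(x)=x[U_1,\ldots,U_n]$ is treated as a fixed array. Thus
\begin{equation}\label{eq:push}
 w_k(x,\sR_n(x))=W_1(\Phi\mu^{\otimes k},\Phi\mu_n^{\otimes k}),\qquad\text{where }\Phi(u)=x[u]\text{ and }\mu_n=\frac1n\sum_{i=1}^n\delta_{U_i}.
\end{equation}

\begin{remark}[Degree one]
If $\mc I_n=[d]\times[n]$, a product coupling gives $w_k\leq kw_1$, hence $w_1\leq\ds\leq2w_1$. The problem is then the classical one for empirical measures in $\RR^d$, with optimal rate $n^{-1/d}$ for $d\geq3$~\cite{Dudley,FG}. This is why we focus on $D\geq2$.
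\end{remark}

\section{Upper Bounds for Sampling with Replacement}\label{sec:upper}

\subsection{Main Results}

\begin{theorem}\label{thm:upper}
Let $x$ be a kernel and let $k,n\in\NN$.
\begin{enumerate}
\item If $\Delta_k\geq3$, then
\[
 \EE w_k(x,\sR_n(x))\leq11r\Big(\frac{k^3}{n}\Big)^{1/\Delta_k}.
\]
When $D\geq2$, the right-hand side is at most $33r\,n^{-1/\Delta_k}$.
\item If $\Delta_k\leq2$, then $\EE w_k(x,\sR_n(x))\leq r(4+\log_2n)\sqrt{k^3/n}$.
\end{enumerate}
\end{theorem}

The proof rounds the entries at all dyadic scales. For unweighted graphs no rounding is needed, and the rate becomes polynomial.

\begin{corollary}[Simple graphs]\label{cor:simple}
As $x$ ranges over the adjacency matrices of all finite simple graphs,
\[
 \frac c{\sqrt n}\leq\sup_x\EE\ds(x,\sR_n(x))\leq\frac C{\sqrt n}.
\]
\end{corollary}

\subsection{Missing Proofs from Section~\ref{sec:upper}}

Both results follow from the next estimate, which does not depend on the total size of the range of $\Phi$.

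\begin{proposition}\label{prop:tv}
Let $\Phi$ be a measurable map from $\mc U^k$ to a finite set. Suppose that $\Phi$ takes at most $Q$ values whenever all but one of its arguments are fixed. Then
\[
 \EE\,\TV(\Phi\mu^{\otimes k},\Phi\mu_n^{\otimes k})\leq\sqrt{Qk^3/n}.
\]
\end{proposition}

\begin{proof}
Put $t=\sqrt{Qk^3/n}$. We may assume $t<1$, so that $p=\lfloor n/k\rfloor\geq n/(2k)$.

Fix disjoint sets $N_1,\ldots,N_k\subseteq[n]$ of size $p$, and let $\nu_i=p^{-1}\sum_{l\in N_i}\delta_{U_l}$. These random measures are independent. Set $P_i=\nu_1\otimes\cdots\otimes\nu_i\otimes\mu^{\otimes(k-i)}$. Fix $i$, and let $\Phi_u$ be the function of the $i$th argument obtained by setting the others to $u\in\mc U^{k-1}$. By convexity,
\[
 \TV(\Phi P_{i-1},\Phi P_i)\leq\int\TV(\Phi_u\mu,\Phi_u\nu_i)\,d\big(\nu_1\otimes\cdots\otimes\nu_{i-1}\otimes\mu^{\otimes(k-i)}\big)(u).
\]
The integrating measure is independent of $\nu_i$. For fixed $u$, the measure $\Phi_u\nu_i$ is the empirical measure of $p$ iid draws from $\Phi_u\mu$, which has at most $Q$ atoms. If their masses are $q_l$, then
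\[
 \EE\,\TV(\Phi_u\mu,\Phi_u\nu_i)\leq\frac12\sum_l\sqrt{q_l/p}\leq\frac12\sqrt{Q/p}.
\]
Summing over $i$ gives $\EE\,\TV(\Phi\mu^{\otimes k},\Phi P_k)\leq\frac k2\sqrt{Q/p}\leq t/\sqrt2$.

By convexity, the same bound holds for the average $\bar P$ of $P_k$ over all choices of $N_1,\ldots,N_k$. Given $U_1,\ldots,U_n$, the measure $\bar P$ is the law of $(U_{l_1},\ldots,U_{l_k})$ for uniformly random distinct indices $l_1,\ldots,l_k$. Therefore
\[
 \TV(\bar P,\mu_n^{\otimes k})\leq\frac{k(k-1)}{2n}=t^2\,\frac{k-1}{2Qk^2}\leq\frac t8 .
\]
The claim follows because $1/\sqrt2+1/8<1$.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:upper})]
Rescale the entries to $[0,1]$, which divides distances by $2r$. Partition $[0,1]$ into $2^j$ equal intervals, and let $\pi_j$ round each entry to the midpoint of its interval. Let $P,P'$ be the two measures in~\eqref{eq:push}. If $f$ is $1$-Lipschitz, then $|f-f\circ\pi_J|\leq2^{-J-1}$ and $|f\circ\pi_j-f\circ\pi_{j-1}|\leq2^{-j-1}$. The latter difference is constant on the fibers of $\pi_j$, and $f\circ\pi_0$ is constant. Kantorovich duality therefore gives
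\[
 W_1(P,P')\leq2^{-J}+\sum_{j=1}^J2^{-j}\TV(\pi_jP,\pi_jP')\qquad\text{for every }J\geq0.
\]
Changing $u_h$ changes only the entries of $x[u]$ indexed by $\mc J_h$. So Proposition~\ref{prop:tv} applies to $u\mapsto\pi_j(x[u])$ with $Q=2^{j\Delta_k}$, and
\begin{equation}\label{eq:chain}
 \EE W_1(P,P')\leq2^{-J}+\sqrt{\frac{k^3}n}\,\sum_{j=1}^J2^{j(\Delta_k/2-1)}.
\end{equation}
For part 1, let $\varepsilon=(k^3/n)^{1/\Delta_k}$. We may assume $\varepsilon<1$ and choose $J$ with $2^J\leq1/\varepsilon<2^{J+1}$. Then~\eqref{eq:chain} is at most $2\varepsilon+\varepsilon/(1-2^{-1/2})\leq5.5\varepsilon$. If $D\geq2$, then $k^{3/\Delta_k}\leq k^{3/k}\leq3$. For part 2, take $J=\lfloor\frac12\log_2n\rfloor$.
\end{proof}

\begin{proof}[Proof (Corollary~\ref{cor:simple})]
For $\{0,1\}$-valued arrays, $W_1$ equals $\TV$. One vertex affects $k-1$ possible edges, so Proposition~\ref{prop:tv} applies with $Q=2^{k-1}$. The upper bound follows since $\sum_k2^{-k}\sqrt{k^32^{k-1}}<\infty$.

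For the lower bound, let $x$ be the path on three vertices, and let $\widehat p$ be the fraction of the $n$ sampled vertices that equal its center. Comparing edge probabilities gives $w_2(x,\sR_n(x))=|2\widehat p(1-\widehat p)-4/9|$. This has positive expectation for every $n$. Since $n\widehat p$ is binomial with parameter $1/3$, the central limit theorem and Fatou's lemma show that the expectation is at least $c/\sqrt n$.
\end{proof}

\section{Lower Bounds and Optimal Rates}\label{sec:lower}

Throughout this section, $D\geq2$, $\Omega_n=[-r,r]^{\mc I_n}$, and $\Omega_{\leq n}=\bigsqcup_{i\leq n}\Omega_i$.

\subsection{Main Results}

If $y$ has $n$ vertices, then $\sR_k(y)$ takes at most $n^k$ values. A volume argument based on this count alone gives a lower bound of order $n^{-k/|\mc I_k|}$. For large $k$, that exponent is about $D$ times the exponent $1/\Delta_k$ in Theorem~\ref{thm:upper}. The next result closes the gap.

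\begin{theorem}[A hardest input]\label{thm:lower}
There is a kernel $x^\star$, depending only on the index sets and on $r$, such that the following hold for all $n\in\NN$.
\begin{enumerate}
\item For every $k>D$ and every $y\in\Omega_{\leq n}$, we have $w_k(x^\star,y)\geq cD^{-2}r\,n^{-1/\Delta_k}$.
\item For every $k\leq D$ and every realization $y$ of $\sR_n(x^\star)$, we have $w_k(x^\star,y)\geq cD^{-4}r\,n^{-1/\Delta_k}$.
\end{enumerate}
\end{theorem}

In particular, Theorem~\ref{thm:upper}(1) is sharp for all $k$ and $n$, up to a factor depending only on $D$.

Here is the idea of the construction. With constant probability, a sample of $k$ vertices of $x^\star$ consists of one \emph{hub} and $k-1$ \emph{probes}, and each probe carries one of about $k^2$ labels. The hub owns a table of independent random numbers, and each entry involving the hub is looked up in this table according to the labels. If the labels are distinct, the sample shows $\Delta_k$ independent numbers. If two probes share a label, the hub treats them identically. Both cases have constant probability. The second case forces each hub of a good approximation $y$ to follow a table as well. But $y$ has only $n$ vertices, hence only $n$ tables, and the first case requires these to cover a cube of dimension $\Delta_k$.

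Since $x^\star$ does not depend on $k$, the lower bounds can be summed with arbitrary weights.

\begin{theorem}[Optimal approximation rates]\label{thm:optimal}
Let $\gamma$ be positive and summable, and set
\[
 \rho_n=\sum_{k>D}\gamma_k\,n^{-1/\Delta_k},\qquad C_\gamma=33\,\frac{\gamma_1+\cdots+\gamma_{D+1}}{\gamma_{D+1}}.
\]
Then for all $n$, with suprema taken over finite arrays $x\in\bigsqcup_N\Omega_N$,
\begin{equation}\label{eq:optimal}
 cD^{-2}r\rho_n\leq\sup_x\inf_{y\in\Omega_{\leq n}}d_\gamma(x,y)\leq\sup_x\EE d_\gamma(x,\sR_n(x))\leq C_\gamma r\rho_n.
\end{equation}
For $\gamma_k=2^{-k}$ and $n\geq2$, we have
\begin{equation}\label{eq:laplace}
 \rho_n\asymp(\log n)^{\frac1{2D}}\exp_2\big[-(A\log_2n)^{\frac1D}\big],\qquad A=\frac1a\Big(\frac D{D-1}\Big)^{D-1},\quad a=\sum_{m:\,d_m=D}\frac1{|H_m|}.
\end{equation}
\end{theorem}

Only the components of top degree enter $A$. For example, adding $d$-dimensional vertex features to a weighted graph changes the optimal rate only by a factor depending on $d$, whereas in~\eqref{eq:old} it changes the exponent through $M=d+1$.

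We now turn to functions on $\bigsqcup_n\Omega_n$. Let $\mathrm e_n(f,\widehat f)=\sup_{x\in\Omega_{\leq n}}|f(x)-\widehat f(x)|$ and $\mathrm e_\infty=\sup_n\mathrm e_n$. The following result sharpens the first two parts of~\cite[Thm.~3.7]{LC}.

\begin{corollary}[Optimal sketching and generalization rates]\label{cor:functions}
Let $\gamma_k=2^{-k}$ and $n\in\NN$.
\begin{enumerate}[align=left,font=\emph]
\item[(Sketching)] If $f$ is $L$-Lipschitz in $\ds$, then for each $x$ and $\epsilon>0$, with probability at least $1-e^{-2\epsilon^2}$,
\[
 |f(x)-f(\sR_n(x))|\leq Lr\big(C_\gamma\rho_n+4\epsilon/\sqrt n\big).
\]
\item[(Generalization)] If $\widehat f$ is also $L$-Lipschitz, then $\mathrm e_\infty(f,\widehat f)\leq\mathrm e_n(f,\widehat f)+2C_\gamma Lr\rho_n$.
\item[(Optimality)] There are an $L$-Lipschitz function $f$ vanishing on $\Omega_{\leq n}$ and a finite array $x$ with $f(x)\geq cD^{-2}Lr\rho_n$. Hence every sketch of $x$ of size at most $n$ has at least this error, and $\mathrm e_\infty(f,0)-\mathrm e_n(f,0)\geq cD^{-2}Lr\rho_n$.
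\end{enumerate}
For $k>D$, the same statements hold for functions that are $L$-Lipschitz in $w_k$, with $\rho_n$, $C_\gamma$ and $4\epsilon$ replaced by $n^{-1/\Delta_k}$, $33$ and $2k\epsilon$. The upper bounds remain valid on any subsets of the $\Omega_n$ that are closed under sampling.
\end{corollary}

\subsection{Missing Proofs from Section~\ref{sec:lower}}

To prove Theorem~\ref{thm:lower}, we again rescale the entries to $[0,1]$.

\subsubsection*{Construction of $x^\star$}

A vertex is a triple $u=(\omega,s,\xi)$. Under $\mu$, its parts are independent and distributed as follows:
\begin{itemize}
\item $\omega\in\{0,1\}^{\NN}\setminus\{0\}$ is a sequence of independent fair bits;
\item $s$ is uniform on $[0,1)$;
\item $\xi=(\xi_{j,\beta}:j\in\NN,\ \beta\in\mc I_{4^j})$ is a table of independent uniform numbers in $[0,1]$.
\end{itemize}
The \emph{level} of $u$ is the position of the first $1$ in $\omega$. Let $\tau_j(u)$ be the string of the first $2j$ bits of $\omega$, viewed as an element of $[4^j]$. We use two encodings of $\omega$ by numbers in $[0,1]$:
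\[
 \phi(u)=\frac12\sum_{i\geq1}\omega_i(2^{-i}+3\cdot4^{-i}),\qquad
 \psi_l(u)=\sum_{i\geq1}2\cdot3^{-i}\,\omega_{10(i-1)+l}\quad\text{for }l\in[10].
\]
Write $\psi=(\psi_1,\ldots,\psi_{10})$. Each $\psi_l$ has mean $1/2$.

\begin{lemma}\label{lem:encode}
The measure $\phi\mu$ has density at most $2$. If $\tau_j(u)\neq\tau_j(u')$, then
\[
 |\phi(u)-\phi(u')|\geq16^{-j}\qquad\text{and}\qquad\|\psi(u)-\psi(u')\|_\infty\geq\tfrac13\,2^{-j/3}.
\]
\end{lemma}

\begin{proof}
Let $t(u)=\sum_i\omega_i2^{-i}$, which is uniformly distributed. Suppose $\omega$ and $\omega'$ first differ at position $i$, with $\omega_i=1$. Then $t(u)\geq t(u')$ and
\[
 \phi(u)-\phi(u')\geq\tfrac12(t(u)-t(u'))+4^{-i}.
\]
This gives the first separation bound. It also shows that if $\phi$ is confined to an interval, then $t$ is confined to an interval of at most twice the length, which gives the density bound. Finally, some coordinate of $\psi$ differs by at least $3^{-\lceil i/10\rceil}$. For $i\leq2j$, this is at least $\frac133^{-j/5}\geq\frac132^{-j/3}$.
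\end{proof}

Let $B=2^{10}$. Each entry of $x^\star$ stores a \emph{tag} $b\in\{0,\ldots,B-1\}$ and a \emph{value} $z\in[0,1]$:
\[
 x^\star_m(u_1,\ldots,u_{d_m})=\frac{2b+z}{2B}.
\]
To define them, let $E=\{u_1,\ldots,u_{d_m}\}$ be the set of distinct arguments.
\begin{enumerate}[align=left,font=\emph]
\item[(Tag)] If $E=\{u,u'\}$ has exactly two elements, then the $l$th binary digit of $b$ is $1$ if and only if $(s+s')\bmod1<\psi_l(u)\psi_l(u')$. Otherwise $b=0$.
\item[(Value)] If $m=1$ and $E=\{u\}$, then $z=\phi(u)$. Otherwise, if $E$ has a unique element $u$ of maximal level $j$, then $z=\xi_{j,\beta}(u)$ with $\beta=H_m(\tau_j(u_1),\ldots,\tau_j(u_{d_m}))$. In all remaining cases $z=0$.
\end{enumerate}
These rules are $H_m$-invariant, so they define a kernel.

For $e\in[0,1]$, let $Z(e)=\dist(2Be,2\mathbb Z)\in[0,1]$, and let $\bits(e)\in\{0,1\}^{10}$ list the ten lowest binary digits of $\lfloor Be+1/4\rfloor$. The map $Z$ is $2B$-Lipschitz and returns the value of each entry of $x^\star$. The map $\bits$ returns the digits of the tag, even after the entry is perturbed by less than $1/(4B)$.

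\subsubsection*{Hubs and probes}

Fix $k$, and choose $j$ with $4k\leq2^j<8k$. Write $K=4^j$ and $\Delta=\Delta_k$, and call $\tau(u)=\tau_j(u)\in[K]$ the \emph{label} of $u$. A label is a \emph{hub label} if its first $1$ is at position $j$, and a \emph{probe label} if its first $1$ comes earlier.

For $h\in[k]$, let $\mc A_h$ be the set of $\sigma\in[K]^k$ such that $\sigma_h$ is a hub label and all other $\sigma_i$ are probe labels. These sets are disjoint. Let $\mc G_h$ consist of the injective elements of $\mc A_h$, and let $\mc G=\bigcup_h\mc G_h$. Let $\mc T$ consist of the elements of $\bigcup_h\mc A_h$ that take exactly $k-1$ values. For $\sigma\in\mc T$, we call the two positions with equal labels \emph{twins}.

If $u\in\mc U^k$ and $\sigma=\tau(u)\in\mc A_h$, then by construction, for every $\alpha\in\mc J_h$,
\begin{equation}\label{eq:table}
 Z(x^\star[u])_\alpha=\begin{cases}\phi(u_h)&\text{if }\alpha=\langle h,h\rangle,\\ \xi_{j,\theta(\sigma)\alpha}(u_h)&\text{otherwise.}\end{cases}
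\end{equation}

\begin{lemma}\label{lem:structure}
Let $U\sim\mu^{\otimes k}$, $X=Z(x^\star[U])$, and $p_0=2^{-15}$.
\begin{enumerate}
\item We have $\PP[\tau(U)\in\mc G]\geq p_0$. If $k\geq3$, then also $\PP[\tau(U)\in\mc T]\geq p_0$.
\item Given $\tau(U)=\sigma\in\mc G_h$, the vector $(X_\alpha)_{\alpha\in\mc J_h}$ has density at most $2K$ on $[0,1]^\Delta$.
\item If $\tau(U)\in\mc T\cap\mc A_h$ and $\pi$ transposes the twins, then $X_\alpha=X_{\theta(\pi)\alpha}$ for all $\alpha\in\mc J_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tuple $\tau(U)$ is uniform on $[K]^k$. It lies in $\bigcup_h\mc A_h$ with probability $k2^{-j}(1-2^{1-j})^{k-1}\geq1/16$. Given that it lies in $\mc A_h$, its $k-1$ probe labels are independent and uniform among $K'=K(1-2^{1-j})\in[8k^2,64k^2]$ choices. Any $k$ or fewer such labels are distinct with probability at least $1/2$. For $k\geq3$, exactly one pair therefore coincides with probability at least $\binom{k-1}2/(2K')\geq1/1152$. This proves part 1.

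For part 2, the map $\theta(\sigma)$ is injective. So~\eqref{eq:table} consists of $\phi(U_h)$ and $\Delta-1$ distinct table entries, which are uniform and independent of all the bits. We condition the bits of $U_h$ on an event of probability $1/K$, so $\phi(U_h)$ has conditional density at most $2K$ by Lemma~\ref{lem:encode}. Part 3 follows from~\eqref{eq:table}, because $\pi(h)=h$ and $\sigma\circ\pi=\sigma$.
\end{proof}

\subsubsection*{Recovering labels in an approximation}

Now let $k>D$, let $y\in[0,1]^{\mc I_n}$ be arbitrary, and put $w=w_k(x^\star,y)\leq1$. By the gluing lemma, an optimal coupling lifts to a coupling of $U\sim\mu^{\otimes k}$ with a uniform $V^0\in[n]^k$ such that
\[
 \EE\|x^\star[U]-y[V^0]\|_\infty=w.
\]
We first show that the vertices of $y$ can be labeled consistently with this coupling. The labels are read from the diagonal when $w$ is very small, and from averages of tags otherwise.

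\begin{lemma}\label{lem:labels}
There is a map $\lambda\colon[n]\to[K]$ such that $\PP[\lambda(V^0)\neq\tau(U)]\leq C\sqrt w$.
\end{lemma}

\begin{proof}
Suppose first that $w\leq k^{-8}$. Let $\lambda(v)$ be a label $\ell$ that minimizes the distance from $Z(y_{\langle v,v\rangle})$ to the set $\phi(\tau^{-1}(\ell))$. By Lemma~\ref{lem:encode}, these sets are at distance at least $K^{-2}$ from each other. Hence $\lambda(V^0)=\tau(U)$ whenever $\|x^\star[U]-y[V^0]\|_\infty<1/(4BK^2)$. By Markov's inequality, this fails with probability at most $4BK^2w\leq Ck^4w\leq C\sqrt w$.

Now suppose that $w>k^{-8}$. Define
\[
 g(u)=\frac12\psi(u),\qquad g'(v)=\frac1n\sum_{v'\in[n]}\bits(y_{\langle v,v'\rangle}),\qquad\kappa=\frac{k^{-1/3}}{12}.
\]
By Lemma~\ref{lem:encode}, the sets $g(\tau^{-1}(\ell))$ are at $\ell_\infty$ distance at least $\kappa$ from each other. Let $\lambda(v)$ be a label whose set is closest to $g'(v)$.

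Given $U_i$, the $k-1$ vectors $\bits(x^\star[U]_{\langle i,i'\rangle})$ with $i'\neq i$ are iid. Their mean is $g(U_i)$, because $(s+s')\bmod1$ is uniform and independent of $\psi(U_{i'})$. Similarly, given $V_i^0$, the vectors $\bits(y[V^0]_{\langle i,i'\rangle})$ with $i'\neq i$ are iid with mean $g'(V_i^0)$. We apply Hoeffding's inequality to $U$ and to $V^0$ separately. Outside an event of probability at most $40k\exp(-(k-1)\kappa^2/8)$, both averages over $i'$ are at distance less than $\kappa/4$ from their means, for every $i$.

If in addition $\|x^\star[U]-y[V^0]\|_\infty<1/(4B)$, the two averages coincide. Then $\|g(U_i)-g'(V_i^0)\|_\infty<\kappa/2$, and so $\lambda(V_i^0)=\tau(U_i)$ for every $i$. The total failure probability is at most
\[
 4Bw+40k\exp(-ck^{1/3})\leq4Bw+Ck^{-4}\leq C\sqrt w.\qedhere
\]
\end{proof}

\subsubsection*{Proofs of the main results}

\begin{proof}[Proof (Theorem~\ref{thm:lower}(1))]
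The claimed bound decreases in $n$, so we may assume that $y$ has exactly $n$ vertices. We keep the notation above. Errors are measured in the metric $|z-z'|^{1/2}$, to match the scale $\sqrt w$ in Lemma~\ref{lem:labels}.

\emph{Step 1: making the labels uniform.} For $\ell\in[K]$, let $\nu_\ell$ be the uniform measure on $\lambda^{-1}(\ell)$, or any probability measure on $[n]$ if this set is empty. Let $(S_i,V_i)_{i\in[k]}$ be iid pairs, where $S_i$ is uniform on $[K]$ and $V_i\sim\nu_{S_i}$ given $S_i$.

The pair $(\lambda(V^0),V^0)$ has the same conditional law of vertices given labels as $(S,V)$. So the total variation distance between these pairs equals that between $\lambda(V^0)$ and $S$. Since $\tau(U)$ is uniform, this distance is at most $C\sqrt w$ by Lemma~\ref{lem:labels}. We can thus realize $(S,V)$ on the same space as $(U,V^0)$ so that $(S,V)=(\lambda(V^0),V^0)$ except with probability $C\sqrt w$. Put $X=Z(x^\star[U])$ and $Y=Z(y[V])$. By Jensen's inequality and the Lipschitz bound on $Z$,
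\begin{equation}\label{eq:delta}
 \delta:=\PP[S\neq\tau(U)]+\EE\|X-Y\|_\infty^{1/2}\leq C\sqrt w.
\end{equation}

\emph{Step 2: comparing twins.} If $S\in\mc T\cap\mc A_h$, let $\pi$ transpose the twins of $S$ and set
\[
 \Gamma=\max_{\alpha\in\mc J_h}|Y_\alpha-Y_{\theta(\pi)\alpha}|^{1/2}.
\]
Set $\Gamma=0$ if $S\notin\mc T$. We always have $\Gamma\leq1$, and Lemma~\ref{lem:structure}(3) gives $\Gamma\leq2\|X-Y\|_\infty^{1/2}$ when $S=\tau(U)$. Hence $\EE\Gamma\leq2\delta$ and $\EE[\Gamma\mid S\in\mc T]\leq2\delta/p_0$. The pairs $(S_i,V_i)$ are iid, and $\Gamma$ is unchanged by permuting them. The same bound therefore holds if we also condition on the positions of the hub and of the twins.

Fix $h$, an index $\alpha\in\mc J_h$, and $i\in\supp(\alpha)\setminus\{h\}$. Let $V^{(i)}$ be obtained from $V$ by redrawing $V_i$ independently from $\nu_{S_i}$. We claim that
\begin{equation}\label{eq:influence}
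 \EE\Big[\,\big|Y_\alpha-Z(y[V^{(i)}])_\alpha\big|^{1/2}\ \Big|\ S\in\mc G_h\Big]\leq2\delta/p_0.
\end{equation}
Since $k>D$, there is some $i'\in[k]\setminus\supp(\alpha)$. Condition on the event that $S\in\mc T\cap\mc A_h$ with twins $i,i'$. The labels on $\supp(\alpha)$ then consist of a uniform hub label and independent, uniformly chosen distinct probe labels, just as they do given $S\in\mc G_h$. Moreover, $V_{i'}$ is a further independent draw from $\nu_{S_i}$. Thus the conditional law of $(Y_\alpha,Y_{\theta(\pi)\alpha})$ is the law of $(Y_\alpha,Z(y[V^{(i)}])_\alpha)$ given $S\in\mc G_h$. The bound on $\Gamma$ now gives~\eqref{eq:influence}.

\emph{Step 3: extracting $n$ tables.} Draw representatives $\Lambda(\ell)\sim\nu_\ell$ for $\ell\in[K]$, independently of each other and of $(U,S,V)$. For $\sigma\in\mc G_h$ and $v\in[n]$, define
\[
 Y^{\sigma,v}=Z\big(y[\Lambda(\sigma_1),\ldots,\Lambda(\sigma_{h-1}),v,\Lambda(\sigma_{h+1}),\ldots,\Lambda(\sigma_k)]\big).
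\]
Given $S\in\mc G_h$, the labels $S_i$ are distinct, so the $\Lambda(S_i)$ are conditionally independent copies of the $V_i$. Fix $\alpha\in\mc J_h$, and replace $V_i$ by $\Lambda(S_i)$ for $i\in\supp(\alpha)\setminus\{h\}$, one position at a time. There are at most $D-1$ replacements. At the replacement in position $i$, the tuples before and after have the same joint law as $(V,V^{(i)})$. By~\eqref{eq:influence} and the triangle inequality,
\begin{equation}\label{eq:tables}
 \EE\Big[\,\big|Y_\alpha-Y^{S,V_h}_\alpha\big|^{1/2}\ \Big|\ S\in\mc G_h\Big]\leq2(D-1)\delta/p_0.
\end{equation}
If $\tau(U)=\sigma\in\mc G_h$, set
\[
 F=\min_{v\in[n]}\frac1\Delta\sum_{\alpha\in\mc J_h}|X_\alpha-Y^{\sigma,v}_\alpha|^{1/2},
\]
and set $F=0$ if $\tau(U)\notin\mc G$. We use $F\leq1$ when $S\neq\tau(U)$, and the choice $v=V_h$ otherwise. Then~\eqref{eq:delta} and~\eqref{eq:tables} give
\begin{equation}\label{eq:Fupper}
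 \EE F\leq\delta+2(D-1)\delta/p_0\leq CD\sqrt w.
\end{equation}

\emph{Step 4: a volume bound.} For every $\varepsilon>0$,
\[
 \mathrm{vol}\Big\{z\in\RR^\Delta:\frac1\Delta\sum_\alpha|z_\alpha|^{1/2}\leq\sqrt\varepsilon\Big\}\leq e^\Delta\Big(\int_\RR e^{-\sqrt{|t|/\varepsilon}}\,dt\Big)^\Delta=(4e\varepsilon)^\Delta.
\]
Condition on $\Lambda$ and on $\tau(U)=\sigma\in\mc G_h$. The $n$ arrays $Y^{\sigma,v}$ are then fixed, and Lemma~\ref{lem:structure}(2) still applies because $\Lambda$ is independent of $U$. So $F\leq\sqrt\varepsilon$ has conditional probability at most $2Kn(4e\varepsilon)^\Delta$. This equals $1/2$ for $\varepsilon=(4Kn)^{-1/\Delta}/(4e)$, and hence $\EE F\geq p_0\sqrt\varepsilon/2$.

Since $\Delta\geq k\geq3$, we have $(4K)^{1/\Delta}\leq(256k^2)^{1/k}\leq14$, so $\varepsilon\geq cn^{-1/\Delta}$. Comparing with~\eqref{eq:Fupper} gives $w\geq cD^{-2}n^{-1/\Delta}$.
\end{proof}

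\begin{proof}[Proof (Theorem~\ref{thm:lower}(2))]
Write $y=x^\star[u'_1,\ldots,u'_n]$ and let $\varepsilon=K^{-2}n^{-1/\Delta}$. Take $U$ and $X$ as in Lemma~\ref{lem:structure}, and condition on $\tau(U)=\sigma\in\mc G_h$. Suppose that $\|X-Z(y[v])\|_\infty<\varepsilon$ for some $v\in[n]^k$. Comparing the entries $\langle i,i\rangle$ and using Lemma~\ref{lem:encode} gives $\tau(u'_{v_i})=\sigma_i$ for all $i$. By~\eqref{eq:table}, the restriction of $Z(y[v])$ to $\mc J_h$ is then determined by $\sigma$ and $v_h$, so it is one of at most $n$ fixed vectors.

By Lemma~\ref{lem:structure}(2), such a $v$ exists with conditional probability at most $2Kn(2\varepsilon)^\Delta\leq4/K\leq1/4$. Thus, with probability at least $3p_0/4$, the array $x^\star[U]$ is at distance at least $\varepsilon/(2B)$ from every possible value of $\sR_k(y)$. The claim follows since $K<64k^2\leq64D^2$.
\end{proof}

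\begin{proof}[Proof (Theorem~\ref{thm:optimal})]
For $k>D$ we have $\Delta_k\geq k\geq3$, and for $k\leq D$ we have $w_k\leq w_{D+1}$. Theorem~\ref{thm:upper} therefore gives $\EE d_\gamma(x,\sR_n(x))\leq C_\gamma r\rho_n$ for every kernel $x$. The middle inequality in~\eqref{eq:optimal} is immediate. By dominated convergence, $\rho_N\to0$. Hence there are finite arrays $x^{(N)}$, namely suitable realizations of $\sR_N(x^\star)$, with $d_\gamma(x^{(N)},x^\star)\to0$. Theorem~\ref{thm:lower}(1) gives $d_\gamma(x^\star,y)\geq cD^{-2}r\rho_n$ for all $y\in\Omega_{\leq n}$. The first inequality in~\eqref{eq:optimal} follows from the triangle inequality as $N\to\infty$.

It remains to prove~\eqref{eq:laplace}. By Burnside's lemma, $|\mc I_k|$ is a polynomial in $k$ with leading term $ak^D$. So there is an integer $k_0\geq D$ such that
\[
 \big|(\Delta_k/(aD))^{1/(D-1)}-k\big|\leq k_0\qquad\text{for all }k.
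\]
Shifting the summation index by $\pm k_0$ shows that $\rho_n$ is within a factor $2^{k_0}$ of
\[
 \sum_{t\in\NN}\exp_2\Big[-t-\frac{\log_2n}{aDt^{D-1}}\Big]=\sum_{t\in\NN}\exp_2\big[-t_*\,\chi(t/t_*)\big],
\]
where
\[
 t_*=\Big(\frac{(D-1)\log_2n}{aD}\Big)^{1/D},\qquad\chi(s)=s+\frac{s^{1-D}}{D-1}.
\]
The function $\chi$ is convex on $(0,\infty)$, with $\chi'(1)=0$ and $\chi''(1)=D$. Hence $\chi(s)-\chi(1)\asymp(s-1)^2$ for $|s-1|\leq1/2$, and $\chi(s)-\chi(1)$ is at least a constant multiple of $|s-1|$ elsewhere. Comparison with a Gaussian sum and a geometric tail shows that the sum is of order $\sqrt{t_*}\exp_2[-t_*\chi(1)]$. Finally, $\sqrt{t_*}\asymp(\log n)^{1/(2D)}$ and $t_*\chi(1)=\frac D{D-1}t_*=(A\log_2n)^{1/D}$.
\end{proof}

\begin{proof}[Proof (Corollary~\ref{cor:functions})]
For the upper bounds we argue as in~\cite{LC}. Changing one of the $n$ sampled vertices moves $\mu_n^{\otimes k}$ by at most $k/n$ in total variation. It therefore changes $w_k(x,\sR_n(x))$ by at most $2rk/n$, and $\ds(x,\sR_n(x))$ by at most $4r/n$. The bounded differences inequality and~\eqref{eq:optimal} give the sketching bound. The generalization bound follows by taking expectations in
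\[
 |f(x)-\widehat f(x)|\leq\mathrm e_n(f,\widehat f)+2L\ds(x,\sR_n(x)).
\]
Both arguments evaluate the functions only at $x$ and at its samples, so they apply on subsets closed under sampling. For optimality, take $f=L\inf_{y\in\Omega_{\leq n}}\ds(\cdot,y)$ and use the first inequality in~\eqref{eq:optimal}. The proofs for $w_k$ are the same, using Theorems~\ref{thm:upper} and~\ref{thm:lower} together with $w_k(x^{(N)},x^\star)\to0$.
\end{proof}

\section{Conclusions}

For bounded arrays of degree at least two, we have determined up to constant factors how well an input of arbitrary size can be approximated by one of size $n$ in the sampling metric. Uniform sampling attains this rate for every choice of weights, and the rate is governed by the number of entries that involve a single vertex. Two finer questions are not settled here.
\begin{enumerate}[align=left,font=\textbf]
\item[(Finite alphabets)] The kernel $x^\star$ takes a continuum of values. For simple graphs, Corollary~\ref{cor:simple} gives the exact rate of uniform sampling, but it does not exclude better sketches. What is the best possible rate for unweighted graphs and hypergraphs?
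\item[(Very small samples)] The comparison of twins needs a spare vertex, so for $k\leq D$ our lower bound on $w_k$ covers only sampled arrays. This does not affect the order of the rate in $d_\gamma$. How much can an arbitrary sketch gain for a single $k$ with $2\leq k\leq D$?
\end{enumerate}

\end{document}
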